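\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PGL}{PGL}

\title{800 conics from two identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only elementary algebra and no computer, that a
smooth quartic surface can contain 800 irreducible conics.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

This note concerns the largest number $N_4(2)$ of irreducible conics on a
smooth quartic surface in $\PP^3$ over~$\CC$. Barth and Bauer~\cite{BB} found
quartics with $352$ conics, and Bauer~\cite{Bauer} found quartics with $432$.
Degtyarev~\cite{D800} raised the record to $800$ by means of the Leech lattice,
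discriminant forms, and the period map of $K3$-surfaces. Later he proved, with
the aid of a computer, that $N_4(2)=800$ (see~\cite{Dmax}).

As noticed by X.~Roulleau (see \cite{D800,DKummer}), the surface
of~\cite{D800} is Mukai's quartic~\cite{Mukai}, classically known as Maschke's
surface. Bonnaf\'e and Sarti~\cite{BS} had found $320$ conics on it, and
Naskr\k{e}cki~\cite{N} found the other $480$. This gives a second proof of the
bound $N_4(2)\ge800$: one computes the orbits of three explicit conics under a
group of order $1920$. In both papers the computations are done in
\textsc{Magma}. Our purpose is to give a proof of the theorem of~\cite{D800}
that can be checked in full by hand.

\begin{theorem}[see \S\ref{s.proof}]\label{th.main}
The quartic $X\subset\PP^3$ defined by the polynomial
\[
F:=z_0^4+z_1^4+z_2^4+z_3^4-12z_0z_1z_2z_3
\]
is smooth and contains $800$ pairwise distinct irreducible conics.
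\end{theorem}

We write $F$ in two ways, each of which displays planes cutting $X$ in a pair
of conics; the first also displays the only non-monomial symmetry that we need.
Applying this symmetry to one plane and one line, we arrive at
$10\cdot16+30\cdot8=400$ such planes. They are told apart by the absolute values
of their coefficients and by the irrationality of~$\sqrt5$. Neither the order of
the symmetry group nor any stabilizer in it has to be found, and none of the
results quoted above is used.

The surface, its symmetries, and the conics are not new. Up to a change of
coordinates, the conics in \S\ref{s.160} are those of~\cite{BS}, and the conics
in \S\ref{s.240} are those of~\cite{N}; the idea of looking for the latter in
the planes through a coordinate line is also Naskr\k{e}cki's. Conics on
Maschke's surface were studied much earlier by Edge~\cite{Edge}, whose results
I have not compared with the count below. The contribution of this note is the
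short verification. That $X$ has no further conics (see \cite{N,Dmax}) is not
part of the theorem and is not reproved here.

\section{Mukai's quartic}\label{S.quartic}

\subsection{Smoothness}\label{s.smooth}
Let $P:=z_0z_1z_2z_3$. If all partial derivatives of $F$ vanish, then
$z_j^4=3P$ for each~$j$. Multiplying these four equations, we get $P^4=81P^4$.
Hence $P=0$, and then all $z_j=0$. Thus, $X$ is smooth.

\subsection{The two identities}\label{s.identities}
Put
\[
t:=\tfrac14(z_0+z_1+z_2+z_3),\qquad u_j:=z_j-t,
\]
and let $e_k$ be the elementary symmetric polynomials in $u_0,\dots,u_3$. Since
$e_1=0$, Newton's formulas read $\sum u_j^2=-2e_2$, $\sum u_j^3=3e_3$, and
$\sum u_j^4=2e_2^2-4e_4$. Substituting $z_j=t+u_j$, we find
\begin{align*}
z_0^4+z_1^4+z_2^4+z_3^4&=4t^4-12e_2t^2+12e_3t+2e_2^2-4e_4,\\
z_0z_1z_2z_3&=t^4+e_2t^2+e_3t+e_4.
\end{align*}
The terms $e_3t$ cancel in~$F$, and what remains is
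\begin{equation}\label{eq.first}
\tfrac12F=(e_2-6t^2)^2-40t^4-8u_0u_1u_2u_3.
\end{equation}
The second identity is checked by expanding the two squares:
\begin{equation}\label{eq.second}
F=(z_2^2+z_3^2)^2-2(z_2z_3+3z_0z_1)^2+(z_0^4+18z_0^2z_1^2+z_1^4).
\end{equation}

\subsection{The symmetries}\label{s.symmetries}
The polynomial $F$ is preserved by
\begin{itemize}
\item the permutations of the coordinates;
\item the group $D$ of the $16$ matrices
$\diag(1,\varepsilon_1,\varepsilon_2,\varepsilon_3)$ with
$\varepsilon_j^4=\varepsilon_1\varepsilon_2\varepsilon_3=1$;
\item the involution $\rho\colon z_j\mapsto z_j-2t$, $j=0,\dots,3$.
\end{itemize}
The first two statements are clear. As for~$\rho$, it fixes each $u_j$ and
changes the sign of~$t$, while \eqref{eq.first} is even in~$t$. Let
$G\subset\PGL(4,\QQ(i))$ be the group generated by all these transformations.

Call a plane \emph{split} if it cuts $X$ in two distinct irreducible conics, and
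call a plane or a line \emph{Gaussian} if it is defined over $\QQ(i)$. The
group~$G$ takes split planes to split planes, and it preserves both the property
of being Gaussian and its negation.

\section{The construction}\label{S.construction}

We find $400$ split planes, as summarized in Table~\ref{tab.planes}.

\begin{table}[ht]
\caption{The split planes}\label{tab.planes}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
identity&initial plane&number of planes&Gaussian\\
\hline
\eqref{eq.first}&$z_0+z_1+z_2=3z_3$&$(4+6)\cdot16=160$&yes\\
\eqref{eq.second}&$z_1=i(\sqrt5\pm2)z_0$&$(6+24)\cdot8=240$&no
\end{tabular}
\end{table}

\subsection{The Gaussian planes}\label{s.160}
Let $\Pi$ be the plane $u_3=0$, that is, $z_0+z_1+z_2-3z_3=0$. On~$\Pi$ we can
use $u_0,u_1,t$ as coordinates, and $e_2=-(u_0^2+u_0u_1+u_1^2)$.
By~\eqref{eq.first}, the section $X\cap\Pi$ consists of the two conics
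\[
u_0^2+u_0u_1+u_1^2+(6\pm2\sqrt{10})\,t^2=0.
\]
They are distinct, and both quadratic forms are nondegenerate. So $\Pi$ is
split.

Represent a plane by the coefficients of its equation. An element of $D$ takes
$\Pi=(1,1,1,-3)$ to $(1,i,-i,-3)$. The substitution $\rho$ adds
$4t=z_0+z_1+z_2+z_3$ to the linear form $z_0+iz_1-iz_2-3z_3$, because the
coefficients of this form sum to~$-2$. Hence, the orbit $G\Pi$ contains the
planes
\[
(1,\,1,\,1,\,-3)\qquad\text{and}\qquad(2,\,1+i,\,1-i,\,-2).
\]
The absolute values of their coefficients are in the ratios $(1:1:1:3)$ and
$(\sqrt2:1:1:\sqrt2)$. Permuting the coordinates, we obtain $4+6=10$ planes with
pairwise distinct ratios. The group~$D$ preserves these ratios and acts freely
on the planes with no zero coefficient. Therefore, $X$ has at least
$10\cdot16=160$ Gaussian split planes.

\subsection{The non-Gaussian planes}\label{s.240}
Let $L$ be the line $z_0=z_1=0$, and let $\Pi_\lambda\supset L$ be the plane
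$z_1=\lambda z_0$, with coordinates $z_0,z_2,z_3$. The last term
of~\eqref{eq.second} vanishes on $\Pi_\lambda$ when
$\lambda^2=-9\mp4\sqrt5$, in particular when $\lambda=i(\sqrt5\pm2)$. For either
of these two values, $X\cap\Pi_\lambda$ consists of the two conics
\[
z_2^2+\sigma z_2z_3+z_3^2+3\sigma\lambda z_0^2=0,\qquad\sigma^2=2.
\]
They are distinct, and they are irreducible because $\sigma^2\ne4$ and
$\sigma\lambda\ne0$. The element $\diag(1,i,1,-i)\in D$ takes $\Pi_\lambda$ to
$\Pi_{i\lambda}$. Thus, the eight planes
\begin{equation}\label{eq.eight}
\Pi_\lambda,\qquad\lambda=\varepsilon(\sqrt5\pm2),\quad\varepsilon^4=1,
\end{equation}
are split. None of them is Gaussian, as $\sqrt5\notin\QQ(i)$.

Next, the orbit $GL$ has at least $30$ lines. It contains the six edges of the
coordinate tetrahedron. It also contains the line
$\rho(L)=\{z_0=z_1=2t\}=\{z_1=z_0,\ z_3=-z_2\}$ and its images under the matrices
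$\diag(1,\varepsilon,\delta,\varepsilon^{-1}\delta^{-1})\in D$, which are the
eight lines
\[
z_1=\varepsilon z_0,\quad z_3=\pm\varepsilon^{-1}z_2,\qquad\varepsilon^4=1.
\]
None of these eight is an edge, and each meets exactly two edges, namely the
opposite edges $z_0=z_1=0$ and $z_2=z_3=0$. Permuting the coordinates, we get
eight lines for each of the three pairs of opposite edges. This makes
$6+3\cdot8=30$ distinct lines, all of them Gaussian.

Each of the $30$ lines has the form $g(L)$, $g\in G$, and so it lies in eight
non-Gaussian split planes, the images of~\eqref{eq.eight} under~$g$. No plane
arises from two different lines, since a plane containing two distinct Gaussian
lines is spanned by them and is itself Gaussian. Therefore, $X$ has at least
$30\cdot8=240$ non-Gaussian split planes.

\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof}
The quartic $X$ is smooth by \S\ref{s.smooth}. By \S\ref{s.160} and
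\S\ref{s.240}, it has $160+240=400$ distinct split planes, each containing two
distinct irreducible conics of~$X$. An irreducible conic lies in only one plane,
so these $800$ conics are pairwise distinct.\qed

\end{document}
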